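\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\hfill$\#$\par\medskip}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dt}{\partial_t}
\newcommand{\En}{\mathcal{E}}

\title{\textbf{Uniqueness of the Ricci Flow via the Yang--Mills Flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Zhu proved that a complete Ricci flow with bounded curvature is
determined by its initial metric. Their proof constructs a harmonic map flow.
Kotschwar later found two shorter proofs by energy estimates. We give a simpler
proof of the full theorem. In Uhlenbeck's evolving frame, the Levi-Civita
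connection solves the Yang--Mills flow and the frame solves an ordinary
differential equation. Testing the two Yang--Mills equations against the
difference of the connections gives a Gronwall inequality on the whole time
interval. The only estimates quoted are Shi's bound for the first derivative of
the curvature and Bishop's volume comparison.
\end{abstract}

\section{Introduction}

Given a complete Riemannian manifold $(M^n,g_0)$, a solution to the Ricci flow
with initial data $g_0$ is a family of metrics $g(t)$, smooth on
$M^n\times[0,T]$, such that
\begin{equation}\label{rf}
\frac{\partial}{\partial t}g_{ij}=-2R_{ij},\qquad g(0)=g_0 .
\end{equation}
On compact manifolds, short time existence and uniqueness are due to Hamilton
\cite{Ha1}, and De Turck \cite{De} showed how to reduce the equation to a
strictly parabolic one. On noncompact manifolds, Shi \cite{Sh} constructed a
short time solution with bounded curvature whenever $g_0$ has bounded
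curvature. Uniqueness in the noncompact case matters even for the study of
compact manifolds, since the caps attached in Perelman's surgery \cite{P} are
modelled on a noncompact solution. It was established by Chen and Zhu
\cite{CZ}, and our aim is to give a short proof of their theorem.

\begin{thm}[Chen--Zhu]\label{main}
Suppose that $g_0$ is a complete metric of bounded curvature on a noncompact
manifold $M^n$. If $g(t)$ and $\bar g(t)$ both solve \eqref{rf} and have
bounded curvature on $M^n\times[0,T]$, then $g(t)=\bar g(t)$ for every
$t\in[0,T]$.
\end{thm}

The difficulty is that \eqref{rf} is only weakly parabolic. Chen and Zhu pass
to the Ricci--De Turck flow, and for this they must solve the harmonic map flow
with no lower bound on the injectivity radius. The Ricci--De Turck flow also
underlies the work of Hsu \cite{Hs}, of Cai and Wang \cite{CW}, and of Lee
\cite{L}, who allows a curvature bound $C/t$.

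The simplest earlier proofs that we know are Kotschwar's. In \cite{K1} he
estimates an energy made of the differences of the metrics, of the connections
and of the curvature tensors. This requires the heat equation for the curvature
and a comparison of the two Laplacians. In \cite{K2} he uses only $h=g-\bar g$
and the Bianchi one-form $B$ of the pair. There one commutes derivatives to
write the difference of the Ricci tensors in De Turck's form, as an elliptic
operator applied to $h$ plus a derivative of $B$ plus error terms. One then
derives an evolution equation for $B$, and absorbs a term $|h||\nabla h|^2$ by
working on short time intervals. Both papers also treat certain solutions of
unbounded curvature, which we do not consider, but the steps just listed occur
already in the bounded case.

We keep Kotschwar's strategy of enlarging the system and estimating a weighted
$L^2$ norm of the difference. Our change is to use a system for which all of
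those steps disappear. After Uhlenbeck's trick \cite{Ha2}, a Ricci flow is
described by a frame $u$ and a connection $D$, with curvature $F$, such that
\[
\dt D=-d_D^{*}F,\qquad \dt u=u*u*u*F .
\]
The first equation is the Yang--Mills flow. It is a restatement of the
contracted Bianchi identity, and we claim no originality for it. Over a fixed
metric, uniqueness for the Yang--Mills flow needs no gauge fixing: one tests the
two equations against $\bar D-D$ and subtracts. We take this device from
Charalambous and Gross \cite[Section 9.5 of the arXiv version]{CG}. It produces
the good term $-\int|\bar F-F|^2$. Our observation is that this term is exactly
what is needed to control $\bar u-u$ through the second equation, and with it
all the errors caused by having two different metrics.

Thus the proof uses one evolution identity and one integration by parts. No
strictly parabolic equation occurs, the gradient of $g-\bar g$ is never
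estimated, and nothing has to be small, so all of $[0,T]$ is treated at once.
We have not seen this argument in the literature. It applies without change to
compact manifolds.

As in \cite{CZ}, the theorem shows that symmetries are preserved.

\begin{cor}\label{iso}
If $g(t)$ is a solution as in Theorem \ref{main}, then every isometry of $g_0$
is an isometry of $g(t)$ for all $t\in[0,T]$.
\end{cor}

Section 2 derives the equations for $u$ and $D$ along one solution. Section 3
compares two solutions and proves the theorem and the corollary.

\section{Yang--Mills flow induced by the Ricci flow}

Let $g=g(t)$ solve \eqref{rf}, and let $\nabla$ be its Levi-Civita connection.
We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We regard the Ricci
tensor also as the endomorphism $\Ric(X)=\sum_i\Rm(X,X_i)X_i$, where $\{X_i\}$
is a $g$-orthonormal basis.

Let $E$ denote the bundle $TM$ with the fixed fibre metric $g_0$. A metric
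connection $D$ on $E$ induces an exterior derivative $d_D$ on $\End(E)$-valued
forms. On such forms, $\langle\cdot,\cdot\rangle_g$ denotes the inner product
given by $g$ on the form part and by $g_0$ on $\End(E)$. The formal adjoint of
$d_D$ with respect to $\int\langle\cdot,\cdot\rangle_g\,d\mu_g$ is $d_D^*$. In
this section we establish the following description of the flow.

\begin{thm}\label{ym}
There is a smooth family of bundle isometries $u(t):E\to(TM,g(t))$, with
$u(0)=\mathrm{id}$, such that the connection $D_X=u^{-1}\circ\nabla_X\circ u$
and its curvature $F$ satisfy
\begin{align}
(\dt u)v&=\sum_{i}u\big(F(uv,ue_i)e_i\big)\qquad\text{for }v\in E,\label{ode}\\
\dt D&=-d_D^*F .\label{ymf}
\end{align}
Here $\{e_i\}$ is any $g_0$-orthonormal basis.
\end{thm}

\subsection{The evolving frame}

Following Uhlenbeck (see \cite{Ha2}), define $u$ at each point by the linear
equation
\[
\dt u=\Ric\circ u,\qquad u(0)=\mathrm{id}.
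\]
By \eqref{rf} we have $\dt\big(g(uv,uv)\big)=0$ for each $v\in E$, so $u(t)$ is
an isometry. Hence $D$ is a metric connection, its curvature is
$F(X,Y)=u^{-1}\Rm(X,Y)u$, and the vectors $X_i=ue_i$ are $g$-orthonormal.
Equation \eqref{ode} now follows from $\Ric(uv)=\sum_i\Rm(uv,ue_i)ue_i$.

\subsection{The evolving connection}

Differentiating the definition of $D$ gives
\[
u\,(\dt D_X)\,u^{-1}=\dt\nabla_X+(\nabla_X\Ric).
\]
The variation of the Levi-Civita connection under \eqref{rf} is
\[
g\big((\dt\nabla_X)Y,Z\big)
=-(\nabla_X\Ric)(Y,Z)-(\nabla_Y\Ric)(X,Z)+(\nabla_Z\Ric)(X,Y).
\]
Combining these and using the contracted second Bianchi identity, we find
\begin{align*}
g\big(u(\dt D_X)u^{-1}Y,Z\big)
&=(\nabla_Z\Ric)(X,Y)-(\nabla_Y\Ric)(X,Z)\\
&=\sum_i g\big((\nabla_{X_i}\Rm)(X_i,X)Y,Z\big).
\end{align*}
Since $u$ is an isometry carrying $D$ to $\nabla$, the usual formula for the
codifferential reads
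\[
u\,(d_D^*F)(X)\,u^{-1}=-\sum_i(\nabla_{X_i}\Rm)(X_i,X).
\]
This proves \eqref{ymf}, and with it Theorem \ref{ym}. \hfill$\#$

\section{Uniqueness for the Ricci flow}

Let $g$ and $\bar g$ be as in Theorem \ref{main}, with both curvatures bounded
by $k_0$. We may assume that $M$ is connected. Let $u,D,F$ and
$\bar u,\bar D,\bar F$ be given by Theorem \ref{ym}. They are defined on the
same bundle $E$, so we can set
\[
w=\bar u-u,\qquad a=\bar D-D,\qquad S=\bar F-F .
\]
These are smooth tensors which vanish at $t=0$. From now on, unlabelled norms,
inner products, balls and integrals refer to $g_0$. The letters $c$ and $C$
denote positive constants depending only on $n$, $k_0$ and $T$.

\subsection{Pointwise estimates}

The curvature bound and \eqref{rf} give
\begin{equation}\label{equiv}
cg_0\le g(t)\le Cg_0,\qquad cg_0\le \bar g(t)\le Cg_0 .
\end{equation}
In particular, all these metrics are complete. We quote two standard results.
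The first is Shi's estimate (\cite{Sh}; see also \cite[Section 13]{Ha3}): every
complete solution with $|\Rm|_g\le k_0$ on $M\times[0,T]$ satisfies
\begin{equation}\label{shi}
|\nabla\Rm|_g\le \frac{C}{\sqrt t}\qquad\text{on }M\times(0,T].
\end{equation}
It is proved by a local maximum principle on a single solution and does not
rely on uniqueness. The second is Bishop's volume comparison
\cite[Chapter 7]{Pe}: since $g_0$ is complete with curvature bounded by $k_0$,
there is $L=L(n,k_0)>0$ such that
\begin{equation}\label{vol}
\Vol\,B(p,\rho)\le Ce^{L\rho}\qquad\text{for all }p\in M,\ \rho>0 .
\end{equation}

To compare integrals taken in different metrics, define a symmetric
endomorphism $P$ of the $\End(E)$-valued forms by
\[
\langle\beta,\gamma\rangle_g\,d\mu_g=\langle P\beta,\gamma\rangle\,d\mu_{g_0},
\]
and define $\bar P$ from $\bar g$ in the same way. Integrating \eqref{ymf} by
parts, we obtain
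\begin{equation}\label{weak}
\begin{split}
\int\langle P\,\dt D,b\rangle+\int\langle PF,d_Db\rangle&=0,\\
\int\langle \bar P\,\dt\bar D,b\rangle
+\int\langle\bar P\bar F,d_{\bar D}b\rangle&=0
\end{split}
\end{equation}
for every compactly supported Lipschitz one-form $b$ with values in $\End(E)$.

\begin{lem}\label{point}
On $M\times(0,T]$ the eigenvalues of $P$ and $\bar P$ lie in $[c,C]$, and
\begin{gather}
|w|+|F|+|\bar F|+|\dt\bar P|+\sqrt t\,|\dt D|\le C,\label{bdd}\\
|\bar P-P|\le C|w|,\qquad |\dt w|\le C(|w|+|S|).\label{lip}
\end{gather}
\end{lem}

\begin{pf}
The eigenvalue bounds follow from \eqref{equiv}, as do bounds for $u^{\pm1}$
and $\bar u^{\pm1}$. Hence $w$, $F$, $\bar F$ and $\dt\bar u$ are bounded. The
bound for $\dt D$ follows from \eqref{ymf} and \eqref{shi}.

In a $g_0$-orthonormal basis we have $g^{-1}=uu^{\mathsf T}$ and
$d\mu_g=(\det u)^{-1}d\mu_{g_0}$. So the entries of $P$ are universal
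polynomials in the entries of $u$, divided by $\det u\ge c$, and likewise for
$\bar P$. This gives the bounds for $\dt\bar P$ and $\bar P-P$. Finally, the
right side of \eqref{ode} is a universal polynomial in the bounded quantities
$u$ and $F$, which gives the bound for $\dt w$.
\end{pf}

\subsection{The energy inequality}

Fix $p\in M$ and let $r$ be the distance from $p$. For $\rho>0$ put
\[
\varphi=\max\{e^{-Lr}-e^{-L\rho},\,0\},\qquad
\En_\rho(t)=\int\varphi^2\big(|w|^2+\langle\bar Pa,a\rangle\big).
\]
The function $\varphi$ is Lipschitz, is independent of $t$, and vanishes outside
the relatively compact ball $B(p,\rho)$. Thus $\En_\rho$ is smooth on $[0,T]$,
and $\En_\rho(0)=0$.

\begin{prop}\label{energy}
There is a constant $C$, independent of $\rho$, such that
\[
\En_\rho'(t)\le\frac{C}{\sqrt t}\,\En_\rho(t)+Ce^{-L\rho}
\qquad\text{for }0<t\le T.
\]
\end{prop}

\begin{pf}
Write $(a\wedge a)(X,Y)=[a(X),a(Y)]$. The formula for the change of curvature,
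applied to $\bar D=D+a$ and to $D=\bar D-a$, gives
\[
d_Da=S-a\wedge a,\qquad d_{\bar D}a=S+a\wedge a .
\]
Take $b=\varphi^2a$ in both lines of \eqref{weak} and subtract. The result is
\begin{equation}\label{identity}
\begin{split}
0={}&\int\varphi^2\big\langle\bar P\,\dt\bar D-P\,\dt D,\;a\big\rangle
+\int\big\langle\bar P\bar F-PF,\;\varphi^2S+2\varphi\,d\varphi\wedge a\big\rangle\\
&+\int\varphi^2\big\langle\bar P\bar F+PF,\;a\wedge a\big\rangle .
\end{split}
\end{equation}
In this identity we substitute
\[
\bar P\,\dt\bar D-P\,\dt D=\bar P\,\dt a+(\bar P-P)\dt D,\qquad
\bar P\bar F-PF=\bar PS+(\bar P-P)F .
\]
By Lemma \ref{point}, the two terms containing $\bar P-P$ have norms at most
$C|w|/\sqrt t$ and $C|w|$ respectively, while
$\langle\bar PS,S\rangle\ge c|S|^2$. Therefore
\begin{equation}\label{first}
\begin{split}
\int\varphi^2\langle\bar P\,\dt a,a\rangle+c\int\varphi^2|S|^2
\le{}& C\int\varphi^2\Big(\frac{|w||a|}{\sqrt t}+|w||S|+|a|^2\Big)\\
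&+C\int\varphi\,|a|\,|d\varphi|\,(|S|+|w|).
\end{split}
\end{equation}
Almost everywhere in $B(p,\rho)$ we have $|d\varphi|\le L(\varphi+e^{-L\rho})$.
Since $S$ and $w$ are bounded, it follows that
\begin{equation}\label{cut}
|d\varphi|\,(|S|+|w|)\le C\varphi\,(|S|+|w|)+Ce^{-L\rho}.
\end{equation}
Also, the bounds for $\dt w$ and $\dt\bar P$ in Lemma \ref{point} give
\begin{equation}\label{second}
\En_\rho'\le2\int\varphi^2\langle\bar P\,\dt a,a\rangle
+C\int\varphi^2\big(|w|^2+|w||S|+|a|^2\big).
\end{equation}
We combine \eqref{first}, \eqref{cut} and \eqref{second}, using
$|a|^2\le C\langle\bar Pa,a\rangle$ and $1\le\sqrt{T/t}$, to get
\[
\En_\rho'+2c\int\varphi^2|S|^2
\le\frac{C}{\sqrt t}\,\En_\rho+C\int\varphi^2|S|\,(|w|+|a|)
+C\int e^{-L\rho}\varphi\,|a| .
\]
By Young's inequality, the second term on the right is at most
$2c\int\varphi^2|S|^2+C\En_\rho$, and the third is at most
$C\En_\rho+Ce^{-2L\rho}\,\Vol\,B(p,\rho)$. The proposition now follows from
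\eqref{vol}.
\end{pf}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{iso}}

Let $C$ be the constant of Proposition \ref{energy}. The derivative of
$e^{-2C\sqrt t}\En_\rho(t)$ is at most $Ce^{-L\rho}$ on $(0,T]$. Since
$\En_\rho(0)=0$, we have
\[
\int\varphi^2|w|^2\le\En_\rho(t)\le CTe^{2C\sqrt T}e^{-L\rho}
\qquad\text{for all }t\in[0,T].
\]
As $\rho\to\infty$, the function $\varphi$ increases to $e^{-Lr}>0$ and the
right side tends to zero. Hence $w=0$ on $M\times[0,T]$. The map
$u(t)=\bar u(t)$ is then an isometry from $E$ onto both $(TM,g(t))$ and
$(TM,\bar g(t))$, so $g(t)=\bar g(t)$. This proves Theorem \ref{main}.
\hfill$\#$

\medskip
For Corollary \ref{iso}, let $\sigma$ be an isometry of $g_0$ and apply the
theorem to the two solutions $g(t)$ and $\sigma^*g(t)$. \hfill$\#$

\end{document}
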